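\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\X}{\mathrm{X}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Hau}{\mathcal{H}}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\LIP}{LIP}
\DeclareMathOperator{\LV}{LV}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dimH}{dim_{H}}

\title[BV maps of several variables via Lipschitz post-compositions]
{Characterization of BV maps of several variables via Lipschitz post-compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
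\keywords{Metric spaces, maps of bounded variation, Hausdorff dimension}
\subjclass[2020]{26B30, 46E36, 30L99}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
A map $u$ with values in a metric space $\X$ is weakly BV if $h\circ u$ has bounded variation for every Lipschitz function $h:\X\to\R$. Given $n\ge2$ and a modulus of continuity $\omega$, we prove that all weakly BV maps on the $n$-dimensional cube with modulus $\omega$ are BV in the sense of Ambrosio if and only if $\varlimsup_{r\to0}\log\omega(r)/\log r>0$. Thus H\"older continuity is sufficient, whereas continuity, which suffices for curves, is not. Counterexamples exist in every infinite-dimensional Banach space. On an arbitrary metric measure space, we show that the total variation of a continuous map is at most the Hausdorff dimension of its image times the supremum of the variations of its $1$-Lipschitz post-compositions. This inequality is sharp. Without any continuity, we prove a Federer--Vol'pert theorem for weakly BV maps and show that they satisfy the translation estimate of BV maps up to a sharp logarithmic factor.
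\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a map with values in $\R^m$, bounded variation is a property of finitely many scalar functions, namely its coordinates. If the target is a metric space $\X=(\X,\dd)$, one has to test the map against all Lipschitz functions, and it is no longer clear that infinitely many separate bounds combine into a single one. L.~Ambrosio \cite{Amb} built a common bound into his definition of metric-valued BV maps, and Yu.~G.~Reshetnyak \cite{Re} did the same for Sobolev maps. R.~D.~Oleinik and A.~I.~Tyulenev \cite{OT} discovered that for continuous curves this requirement is redundant.

The purpose of this paper is to determine when it is redundant for BV maps of several variables.

We fix the terminology. The source $\Omega$ is either a bounded open subset of $\R^n$ with the Lebesgue measure $\Leb^n$ (\textit{the Euclidean case}) or a complete separable metric space with a finite Borel measure. We put $Q:=(0,1)^n$. All maps are assumed to be Borel and to have separable images. Let $\LIP(\X)$ and $\LIP_1(\X)$ be the sets of real-valued Lipschitz and $1$-Lipschitz functions on $\X$. We call $u:\Omega\to\X$ \textit{weakly BV} if $h\circ u\in BV(\Omega)$ for every $h\in\LIP(\X)$. Its \textit{Lipschitz variation}
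$$
\LV(u):=\sup\{|D(h\circ u)|(\Omega):h\in\LIP_1(\X)\}
$$
is then finite (see Lemma \ref{Lm.Baire}). Its \textit{total variation} $|Du|$ is the least Borel measure, possibly infinite, that dominates all the measures $|D(h\circ u)|$, $h\in\LIP_1(\X)$. Explicitly,
\begin{equation}\label{eq.total}
|Du|(A)=\sup\sum_{i=1}^m|D(h_i\circ u)|(A_i),
\end{equation}
where the supremum runs over finite Borel partitions $\{A_i\}_{i=1}^m$ of $A$ and $h_1,\dots,h_m\in\LIP_1(\X)$. Ambrosio's class $BV(\Omega,\X)$ consists of the weakly BV maps with $|Du|(\Omega)<+\infty$.

By \cite{OT}, the two variations coincide for continuous curves. Jumps destroy this property \cite{ST}. On the other hand, the common bound in Reshetnyak's definition is now known to be redundant on Euclidean domains of every dimension \cite{Ol,T}. It is therefore natural to expect that every continuous weakly BV map on $Q$ is BV. The continuous BV case is stated as an open problem in \cite[(P2)]{T}. We show that the expectation is false, and we find exactly how much continuity is needed.

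By a \textit{modulus of continuity} we mean a concave nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$. Its \textit{exponent} is
$$
\alpha(\omega):=\varlimsup_{r\to0}\frac{\log\omega(r)}{\log r}\in[0,1].
$$
We write $u\in C^\omega(Q,\X)$ if $\dd(u(x),u(x'))\le M\omega(|x-x'|)$ for some $M$ and all distinct $x,x'\in Q$. \textit{Our first main result} is the following dichotomy.

\begin{Th}\label{Th.main_1}
Let $n\ge2$, let $\omega$ be a modulus of continuity, and let $\alpha:=\alpha(\omega)$.

{\rm(1)} If $\alpha>0$, then, for every metric space $\X$, every weakly BV map $u\in C^\omega(Q,\X)$ belongs to $BV(Q,\X)$, and
\begin{equation}\label{eq.main_1}
|Du|(Q)\le\Bigl(1+\frac{n-1}{\alpha}\Bigr)\LV(u).
\end{equation}
For $\alpha<1$, the factor in \eqref{eq.main_1} cannot be replaced by a number smaller than $\lceil(n-1)/\alpha\rceil$.

{\rm(2)} If $\alpha=0$, then, for every infinite-dimensional Banach space $\E$, there is a weakly BV map $u\in C^\omega(Q,\E)$ that does not belong to $BV(Q,\E)$.
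\end{Th}

The proof is organized as follows.
\begin{itemize}
\item[(\textbf{ST}1)] We pass to a BV map $f$ with values in $\ell_\infty^m$ and push its variation forward to a measure $\mu$ on $\ell_\infty^m$.
\item[(\textbf{ST}2)] Collapsing small balls of the target cannot substantially decrease the variation. Hence the preimage of a typical small ball $B_r(y)$ has perimeter at least $(1-o(1))\mu(B_r(y))/r$.
\item[(\textbf{ST}3)] This yields a monotonicity formula. Either cone functions centered at $y$ detect the fraction $1/s$ of the variation at arbitrarily small scales, or $\mu(B_r(y))=O(r^s)$.
\item[(\textbf{ST}4)] For $s>1+(n-1)/\alpha$, the Sobolev inequality excludes the second alternative.
\item[(\textbf{ST}5)] In the opposite direction, we place the variation on a thin Cantor family of parallel hyperplanes. Along them, at a negligible cost, we insert a space-filling phase. The map then passes through the same points of the target in many directions, and no Lipschitz function is steep in all of them.
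\end{itemize}

Steps (\textbf{ST}1)--(\textbf{ST}3) use no geometry of the source. We call $x\in\Omega$ a \textit{regular point} of $u$ if $u$ is continuous at $x$. In the Euclidean case we require only approximate continuity, i.e., that $x$ be a density point of $u^{-1}(B_r(u(x)))$ for every $r>0$. \textit{Our second main result} bounds the ratio of the two variations by the Hausdorff dimension of the image.

\begin{Th}\label{Th.main_2}
Let $u:\Omega\to\X$ be weakly BV, and let $A$ be a Borel set of regular points of $u$ with $\dimH u(A)<+\infty$. Then
\begin{equation}\label{eq.main_2}
|Du|(A)\le\dimH u(A)\cdot\LV(u).
\end{equation}
For every integer $K\ge2$, there are H\"older maps $u:(0,1)^2\to\ell_\infty^K$ for which the ratio of the two variations is arbitrarily close to $K$.
\end{Th}

In particular, a continuous weakly BV map into a space of finite Hausdorff dimension is BV, whatever the source. The same is true for H\"older maps from a source of finite Hausdorff dimension into any metric space. Neither a doubling condition nor a Poincar\'e inequality is required.

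The two remaining theorems concern discontinuous maps. The first says that weakly BV maps have the same fine structure as BV functions, and that for finite-dimensional targets jumps are the only obstruction.

\begin{Th}\label{Th.jumps}
Let $\Omega\subset\R^n$ be a bounded open set, let $\X$ be complete, and let $u:\Omega\to\X$ be weakly BV. There is a countably $\Hau^{n-1}$-rectifiable Borel set $J$ such that $u$ has an approximate limit at $\Hau^{n-1}$-a.e.\ point of $\Omega\setminus J$ and one-sided approximate limits $u^+,u^-$ at $\Hau^{n-1}$-a.e.\ point of $J$. If $\dimH\X<+\infty$, then
$$
\int_J\dd(u^+,u^-)\,d\Hau^{n-1}\le|Du|(\Omega)\le\int_J\dd(u^+,u^-)\,d\Hau^{n-1}+\dimH\X\cdot\LV(u).
$$
\end{Th}

The second measures how far a weakly BV map with an arbitrary target can be from BV. For $u:Q\to\X$ and $p\in[1,\infty)$, we put
$$
\Delta_p(u,t):=\sup_{|z|\le t}\Bigl(\int_{Q\cap(Q-z)}\dd(u(x+z),u(x))^p\,dx\Bigr)^{1/p},\quad t>0.
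$$
Maps of class $BV(Q,\X)$ satisfy $\Delta_1(u,t)=O(t)$.

\begin{Th}\label{Th.log}
Let $p\in[1,\infty)$, $s\in(0,1]$ and $M>0$. Let $u:Q\to\X$ be such that $h\circ u\in L_p(Q)$ and $\Delta_p(h\circ u,t)\le Mt^s$ for all $h\in\LIP_1(\X)$ and $t>0$. Then
\begin{equation}\label{eq.log}
\Delta_p(u,t)\le C(n,s)Mt^s\log\frac et\quad\hbox{for all}\quad t\in(0,1].
\end{equation}
In particular, every weakly BV map satisfies $\Delta_1(u,t)\le C(n)\LV(u)\,t\log(e/t)$ for $t\in(0,1]$. For each $t\in(0,1/4]$, the latter estimate is optimal up to a factor depending only on $n$.
\end{Th}

We finish by comparing these results with earlier work. For absolutely continuous curves, the characterization in \cite{OT} was found independently by V.~I.~Bakhtin \cite{Bah}. In the Sobolev setting, homeomorphisms were treated by S.~V.~Pavlov and S.~K.~Vodop'yanov, and planar domains by Pavlov (see the account in \cite{T}). Tyulenev \cite{T} covered doubling sources with a Poincar\'e inequality for $p>1$. Oleinik \cite{Ol} covered all $p\in[1,\infty)$, provided that either the target has finite Hausdorff dimension, or the source does and its Sobolev functions have the Luzin--Lipschitz property. Theorem \ref{Th.main_2} is a sharp BV counterpart of Oleinik's theorem on finite-dimensional targets. Luzin--Lipschitz approximation does not see the Cantor part of a derivative, which is where our counterexamples live. For curves with jumps, D.~M.~Stolyarov and Tyulenev \cite{ST} showed that the two variations are not comparable in $\ell_2$ or even in some doubling spaces. Stolyarov \cite{S} then characterized comparability in terms of random Lipschitz functions. For BV maps into locally compact spaces, the description of the jump set goes back to \cite{Amb}.

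Several of our tools are borrowed. The finite-dimensional reduction in (\textbf{ST}1) appears in \cite{Ol,T}, where it is credited to Pavlov. Test functions built on disjoint balls of the target are used in \cite{OT,T}. Steps (\textbf{ST}2) and (\textbf{ST}3) imitate the monotonicity formula for minimal surfaces. For space-filling Sobolev maps we refer to \cite{HT}. The proof of Theorem \ref{Th.log} uses Bourgain's embedding \cite{Bou} and a rounding argument familiar from discrepancy theory \cite{BF}, and its sharpness rests on expanders, as in \cite{LLR}.

\section{Background on functions of bounded variation and notation}

Here we collect the standard facts on which the proofs rely.

\subsection{Metric spaces and coverings}
Open and closed balls are denoted by $B_r(y)$ and $\overline B_r(y)$. The space $\ell_\infty^m$ is $\R^m$ with the norm $\|y\|_\infty:=\max_i|y_i|$. Banach spaces are real. We write $t_+:=\max\{t,0\}$, and $\chi_E$ is the characteristic function of $E$. The letters $c,C$ denote positive constants that may change from line to line. By the McShane extension theorem, replacing $\X$ by a subset containing $u(\Omega)$ changes neither $\LV(u)$ nor $|Du|$.

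We need the Besicovitch covering theorem (see 2.8.9 and 2.8.15 in \cite{Fed}).

\begin{Prop}\label{Prop.Besicovitch}
Let $\mu$ be a finite Borel measure on $\ell_\infty^m$ and let $N\subset\ell_\infty^m$ be any set. If a family of closed balls contains arbitrarily small balls centered at each point of $N$, then it has an at most countable disjoint subfamily covering $\mu$-almost all of $N$.
\end{Prop}

\subsection{Scalar BV functions}
Let $\mathfrak m$ be the reference measure on $\Omega$. For $w\in L_1(\Omega)$ and an open set $O\subset\Omega$, one defines
$$
|Dw|(O):=\inf\varliminf_{k\to\infty}\int_O\lip w_k\,d\mathfrak m.
$$
The infimum is over sequences of locally Lipschitz functions on $O$ converging to $w$ in $L_1(O)$, and $\lip$ denotes the slope. We write $w\in BV(\Omega)$ if $|Dw|(\Omega)<+\infty$, and we put $\Per(E,\cdot):=|D\chi_E|$. In the Euclidean case these are the usual notions. The following facts can be found in \cite{AFP} for $\R^n$ and in \cite{Mir,ADM,ADMG} for metric measure spaces.

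\begin{Prop}\label{Prop.BV}
For each open $O\subset\Omega$, the functional $w\mapsto|Dw|(O)$ is lower semicontinuous on $L_1(\Omega)$. If $w\in BV(\Omega)$, then $|Dw|$ extends to a finite Borel measure, and the coarea formula
$$
|Dw|(A)=\int_{\R}\Per(\{w>t\},A)\,dt
$$
holds for every Borel set $A\subset\Omega$.
\end{Prop}

Regular points will enter the proofs only through the next lemma.

\begin{Lm}\label{Lm.locality}
Let $f:\Omega\to\ell_\infty^m$ and $g:\ell_\infty^m\to\R$ be such that $g\circ f\in BV(\Omega)$. Let $A$ be a Borel set of regular points of $f$ such that $g$ is constant near $f(x)$ for each $x\in A$. Then $|D(g\circ f)|(A)=0$.
\end{Lm}

\begin{proof}
If $A$ consists of continuity points, then $g\circ f$ is locally constant on an open set containing $A$, and the claim follows from the definition. In the Euclidean case, every set $\{g\circ f>t\}$ has density $0$ or $1$ at each point of $A$. The perimeter measure of a set of finite perimeter is carried by its points of density $1/2$ \cite[Theorems 3.59 and 3.61]{AFP}, so the coarea formula gives the claim.
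\end{proof}

We write $f=(f_1,\dots,f_m)\in BV(\Omega)^m$ if all $f_i$ belong to $BV(\Omega)$, and we always regard such an $f$ as a map into $\ell_\infty^m$.

\begin{Lm}\label{Lm.chain}
Let $f\in BV(\Omega)^m$.

{\rm(1)} If $\Psi:\R^m\to\R$ is $L_i$-Lipschitz in the $i$th variable for each $i$, then $\Psi\circ f\in BV(\Omega)$ and $|D(\Psi\circ f)|\le\sum_iL_i|Df_i|$.

{\rm(2)} If $g_1,\dots,g_N\in\LIP_1(\ell_\infty^m)$ have disjoint compact supports, then $\sum_j|D(g_j\circ f)|\le\sum_i|Df_i|$.
\end{Lm}

\begin{proof}
By outer regularity, it is enough to compare the measures on an open set $O$. Choose locally Lipschitz $f_i^k\to f_i$ in $L_1(O)$ with $\int_O\lip f_i^k\,d\mathfrak m\to|Df_i|(O)$. Pointwise on $O$,
$$
\lip(\Psi\circ f^k)\le\sum_iL_i\lip f_i^k,\qquad\sum_j\lip(g_j\circ f^k)\le\sum_i\lip f_i^k.
$$
The second inequality holds because near each point all but at most one of the functions $g_j\circ f^k$ vanish. We integrate and let $k\to\infty$.
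\end{proof}

\subsection{Reduction to finite-dimensional targets}

\begin{Lm}\label{Lm.Baire}
If $u:\Omega\to\X$ is weakly BV, then $\LV(u)<+\infty$.
\end{Lm}

\begin{proof}
Fix $y_0\in\X$. The Lipschitz functions vanishing at $y_0$, normed by the Lipschitz constant, form a Banach space. Since $\dd(u,y_0)\in L_1(\Omega)$, the operator $h\mapsto h\circ u$ maps this space continuously into $L_1(\Omega)$. Hence $h\mapsto|D(h\circ u)|(\Omega)$ is a finite lower semicontinuous seminorm. By Baire's theorem it is bounded on the unit ball.
\end{proof}

For $f\in BV(\Omega)^m$, let $\lambda_f$ be the least measure dominating $|Df_1|,\dots,|Df_m|$. By inner regularity, for an open set $O$ we have $\lambda_f(O)=\sup\sum_i|Df_i|(O_i)$, where $O_1,\dots,O_m$ run over disjoint open subsets of $O$. Consequently,
\begin{equation}\label{eq.lsc}
\lambda_f(O)\le\varliminf_{k\to\infty}\lambda_{f^k}(O)\quad\hbox{whenever $f^k\to f$ in $L_1(\Omega)$}.
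\end{equation}

By a \textit{projection} of a weakly BV map $u$ we mean a map $f=H\circ u$, where $H=(h_1,\dots,h_m)$ and $h_i\in\LIP_1(\X)$. The map $H:\X\to\ell_\infty^m$ is $1$-Lipschitz. Together with \eqref{eq.total}, this gives
\begin{equation}\label{eq.reduction}
\LV(f)\le\LV(u),\qquad|Du|(A)=\sup\{\lambda_f(A):f\hbox{ is a projection of }u\}.
\end{equation}

\section{Tracking the total variation via post-compositions with cone functions}

In this section $f\in BV(\Omega)^m$, $A$ is a Borel set of regular points of $f$, and $\mu$ is the finite Borel measure on $\ell_\infty^m$ given by
\begin{equation}\label{eq.mu}
\mu(Z):=\lambda_f(A\cap f^{-1}(Z)).
\end{equation}
We test $f$ against the \textit{cone functions} $g_{y,R}:=(R-\|\cdot-y\|_\infty)_+$. By the coarea formula,
\begin{equation}\label{eq.cone}
|D(g_{y,R}\circ f)|(O)=\int_0^R\Per(f^{-1}(B_r(y)),O)\,dr
\end{equation}
for every open $O\subset\Omega$. We call a radius $r$ \textit{admissible} for $y$ if $f^{-1}(B_r(y))$ has finite perimeter in $\Omega$ and $\mu(\overline B_r(y))=\mu(B_r(y))$. For each $y$, almost every $r>0$ is admissible.

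\begin{Lm}\label{Lm.collapse}
Let $O\supset A$ be open and let $\kappa\in(0,1)$. For $\mu$-a.e.\ $y$ and all sufficiently small radii $r$ admissible for $y$,
$$
r\Per(f^{-1}(B_r(y)),O)\ge\kappa\,\mu(\overline B_r(y)).
$$
\end{Lm}

\begin{proof}
Suppose that the set of points $y$ for which the assertion fails has outer $\mu$-measure $2\eta>0$.

\textit{Step 1.} Fix $\delta>0$. By Proposition \ref{Prop.Besicovitch}, there are finitely many balls $B_j=B_{r_j}(y_j)$ with disjoint closures and admissible radii $r_j<\delta$ such that, with $E_j:=f^{-1}(B_j)$,
\begin{equation}\label{eq.bad_balls}
r_j\Per(E_j,O)<\kappa\mu(B_j),\qquad\sum_j\mu(B_j)\ge\eta.
\end{equation}
Let $F:\ell_\infty^m\to\ell_\infty^m$ send each $B_j$ to its center and fix all other points. We put $f^\delta:=F\circ f$. Then $\|f^\delta-f\|_\infty\le\delta$ everywhere.

\textit{Step 2.} Suppose that $w,\chi_E\in BV(\Omega)$, $b\in\R$, and $|w-b|\le r$ on $E$. Let $w'$ equal $b$ on $E$ and $w$ elsewhere. Then $w'=\Psi(w,\chi_E)$ with
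$$
\Psi(a_1,a_2):=a_1-T_1(a_1-b)T_2(a_2),
$$
where $T_1$ and $T_2$ are the nearest point projections of $\R$ onto $[-r,r]$ and $[0,1]$. The function $\Psi$ is $1$-Lipschitz in $a_1$ and $r$-Lipschitz in $a_2$. Hence $|Dw'|\le|Dw|+r\Per(E,\cdot)$ by Lemma \ref{Lm.chain}. We apply this to each coordinate of $f$ and to the disjoint sets $E_j$ one after another. It follows that $f^\delta\in BV(\Omega)^m$ and
\begin{equation}\label{eq.collapse}
\lambda_{f^\delta}\le\lambda_f+\sum_jr_j\Per(E_j,\cdot).
\end{equation}

\textit{Step 3.} Let $A':=A\cap\bigcup_jE_j$. By Lemma \ref{Lm.locality} we have $\lambda_{f^\delta}(A')=0$, whereas $\lambda_f(A')=\sum_j\mu(B_j)$. Evaluating \eqref{eq.collapse} on $O\setminus A'$ and using \eqref{eq.bad_balls}, we obtain
$$
\lambda_{f^\delta}(O)\le\lambda_f(O)-(1-\kappa)\sum_j\mu(B_j)\le\lambda_f(O)-(1-\kappa)\eta.
$$
Since $f^\delta\to f$ in $L_1(\Omega)$ as $\delta\to0$, this contradicts \eqref{eq.lsc}.
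\end{proof}

Both \eqref{eq.main_1} and \eqref{eq.main_2} will be deduced from the following theorem.

\begin{Th}\label{Th.key}
Let $s>0$ be such that
\begin{equation}\label{eq.density}
\varlimsup_{r\to0}r^{-s}\mu(\overline B_r(y))=+\infty\quad\hbox{for $\mu$-a.e.\ $y$}.
\end{equation}
Then $\lambda_f(A)\le s\LV(f)$.
\end{Th}

\begin{proof}
We fix $\epsilon>0$, $\kappa\in(0,1)$, and an open set $O\supset A$ with $\sum_i|Df_i|(O\setminus A)<\epsilon$.

\textit{Step 1.} Let $y$ be a point at which both \eqref{eq.density} and the conclusion of Lemma \ref{Lm.collapse} hold. By \eqref{eq.cone}, for all small $R$,
$$
I(R):=\int_0^R\mu(\overline B_r(y))\frac{dr}{r}\le\frac1\kappa|D(g_{y,R}\circ f)|(O)<+\infty.
$$
We claim that $\mu(\overline B_R(y))\le sI(R)$ for some arbitrarily small values of $R$. Otherwise $RI'(R)\ge sI(R)$ for almost all small $R$. Then $R^{-s}I(R)$ is nondecreasing, and hence bounded, near zero. Since $\mu(\overline B_R(y))\log2\le I(2R)$, this contradicts \eqref{eq.density}. Thus, for $\mu$-a.e.\ $y$, there are arbitrarily small $R$ with
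\begin{equation}\label{eq.good_ball}
|D(g_{y,R}\circ f)|(O)\ge\frac\kappa s\mu(\overline B_R(y)).
\end{equation}

\textit{Step 2.} By Proposition \ref{Prop.Besicovitch}, there are finitely many disjoint closed balls $\overline B_j$ satisfying \eqref{eq.good_ball} with $\sum_j\mu(\overline B_j)\ge\lambda_f(A)-\epsilon$. Let $g_j$ be the corresponding cone functions. The function $g:=\sum_jg_j=\max_jg_j$ is $1$-Lipschitz. The sets $A_j:=A\cap f^{-1}(\overline B_j)$ are disjoint, and $|D(g_j\circ f)|(A\setminus A_j)=0$ by Lemma \ref{Lm.locality}. By the triangle inequality,
$$
|D(g\circ f)|(A_j)\ge|D(g_j\circ f)|(A_j)-\sum_{k\ne j}|D(g_k\circ f)|(A_j)=|D(g_j\circ f)|(A).
$$
We sum over $j$, apply Lemma \ref{Lm.chain}(2) on $O\setminus A$, and use \eqref{eq.good_ball}. This gives
$$
\LV(f)\ge\sum_j|D(g_j\circ f)|(O)-\epsilon\ge\frac\kappa s(\lambda_f(A)-\epsilon)-\epsilon.
$$
It remains to let $\epsilon\to0$ and $\kappa\to1$.
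\end{proof}

\section{Bad H\"older maps on the cube}

In this section $n\ge2$. We write the points of $Q$ as $x=(t,z)$ with $t\in(0,1)$ and $z\in Q':=(0,1)^{n-1}$. The variable $z$, which is absent in the case of curves, will serve as a source of random phases.

\subsection{Equidistributed phases}
The next lemma is a version of the classical interleaving of digits.

\begin{Lm}\label{Lm.phase}
Let $d,k\in\mathbb N$, $0<\beta<\min\{1,d/k\}$ and $\eta>0$. There exist a $\beta$-H\"older map $P:\R^d\to[0,1]^k$ and a Borel set $F\subset(0,1)^d$ with $\Leb^d(F)\ge1-\eta$ such that
$$
\int_F\psi(P(z))\,dz\le\int_{[0,1]^k}\psi(y)\,dy\quad\hbox{for every Borel function $\psi\ge0$}.
$$
\end{Lm}

\begin{proof}
Given $z\in[0,1)^d$, we list the first binary digits of its coordinates, then the second digits, and so on. Let $T(z)\in[0,1]^k$ be the point whose digits, listed in the same manner, form the same sequence. The digits of a uniformly distributed point are independent fair bits, so $T$ carries the Lebesgue measure on $[0,1)^d$ to that on $[0,1]^k$. If $z,z'$ lie in one half-open dyadic cube of side $2^{-j}$, then
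$$
\|T(z)-T(z')\|_\infty\le2^{1-jd/k}.
$$

Let $F$ consist of those $z\in(0,1)^d$ whose coordinates are at distance at least $\frac{\eta}{4d}(j+1)^{-2}2^{-j}$ from $2^{-j}\mathbb Z$ for every $j\ge0$. Then $\Leb^d(F)\ge1-\eta$. For distinct $z,z'\in F$, take the largest $j$ such that they lie in one dyadic cube of side $2^{-j}$. Then $|z-z'|\ge c(j+2)^{-2}2^{-j}$. Since $\beta<d/k$, the restriction $T|_F$ is $\beta$-H\"older. We extend its coordinates to $\R^d$ by McShane's theorem for the metric $|z-z'|^\beta$ and truncate them to $[0,1]$.
\end{proof}

\subsection{The building block}

\begin{Th}\label{Th.block}
Let $v_1,\dots,v_K$, $K\ge2$, be vectors in a Banach space $\E$, and let
$$
W:=\max\Bigl\{\Bigl\|\sum_{k=1}^Ka_kv_k\Bigr\|:\|a\|_\infty\le1\Bigr\}.
$$
Let $0<\sigma<\min\{1,\frac{n-1}{K-1}\}$, let $I\subset(0,1)$ be a nonempty open interval, and let $\epsilon>0$. Then there is a weakly BV map $u:Q\to\E$ such that:

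{\rm(1)} $u=0$ outside $I\times Q'$, $\|u(x)\|\le\epsilon$ and $\|u(x)-u(x')\|\le\epsilon|x-x'|^\sigma$ for all $x,x'\in Q$;

{\rm(2)} $\LV(u)\le W+\epsilon$;

{\rm(3)} $|Du|(I\times Q')\ge\sum_{k=1}^K\|v_k\|-\epsilon$.
\end{Th}

\begin{proof}
We fix $\sigma<\tau<\beta<\min\{1,\frac{n-1}{K-1}\}$ and $\eta>0$ with $KW\eta\le\epsilon/2$. Let $P:\R^{n-1}\to[0,1]^{K-1}$ and $F\subset Q'$ be given by Lemma \ref{Lm.phase}. The map $u$ will depend on a large integer $L$. The constants $C$ below do not depend on $L$.

\textit{Step 1.} Choose disjoint open intervals $I_1,\dots,I_K\subset I$. Let $Z_k\subset I_k$ be an affine copy of the two-piece self-similar Cantor set with ratio $2^{-1/\tau}<1/2$. Let $\nu_k$ be its natural probability measure, and put $c_k(t):=\nu_k((0,t])$. The function $c_k$ is $\tau$-H\"older and carries $\nu_k$ to the Lebesgue measure on $[0,1]$. We put $\delta_k:=\dist(\cdot,Z_k)$. Since $\Leb^1(Z_k)=0$ and $\beta>\tau$, summation over the complementary intervals gives
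\begin{equation}\label{eq.gaps}
\int_0^1\delta_k(t)^{\beta-1}\,dt\le C\sum_{j=0}^\infty2^j2^{-j\beta/\tau}<+\infty.
\end{equation}

Let $\varrho$ be a standard mollifier on $\R^{n-1}$, and let
$$
\Pi(r,z):=\int P(z-r\xi)\varrho(\xi)\,d\xi,\quad r\ge0.
$$
The map $\Pi$ is bounded and $\beta$-H\"older, and $\Pi(0,\cdot)=P$. For $r>0$ it is smooth, and $|\nabla\Pi(r,z)|\le Cr^{\beta-1}$ because the derivatives of the rescaled mollifier have mean zero. Let $\iota_k:\R^{K-1}\to\R^K$ insert a zero in the $k$th place, and let $\zeta_k\in C_c^\infty(I_k)$ equal $1$ on $Z_k$. We put
$$
\theta_k(t,z):=\zeta_k(t)\,\iota_k\Pi(\delta_k(t),z),\qquad\theta:=\sum_{k=1}^K\theta_k.
$$
Each $\theta_k$ is $\beta$-H\"older. It is the uniform limit, as $\rho\downarrow0$, of the Lipschitz maps obtained by replacing $\delta_k$ with $\delta_k+\rho$. Their gradients converge almost everywhere and are bounded by $C\delta_k^{\beta-1}$. Hence $\theta_k\in W_1^1(Q,\R^K)$ by \eqref{eq.gaps}. Moreover,
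\begin{equation}\label{eq.phase}
\theta(t,z)=\iota_kP(z)\quad\hbox{for all}\quad t\in Z_k,\ z\in Q'.
\end{equation}

\textit{Step 2.} Let $\phi:=\dist(\cdot,\mathbb Z)$ and $\Phi(y):=\sum_k\phi(y_k)v_k$. The map $\Phi:\ell_\infty^K\to\E$ is $W$-Lipschitz and $\mathbb Z^K$-periodic. Denoting by $e_k$ the standard basis of $\R^K$, we define
$$
a(t,z):=L\sum_{k=1}^Kc_k(t)e_k+\theta(t,z),\qquad u:=\frac1L\,\Phi\circ a.
$$
If $t\notin\bigcup_kI_k$, then $a(t,z)\in\mathbb Z^K$, and so $u(t,z)=0$. Furthermore, $\|u(x)\|\le W/L$ and
$$
\|u(x)-u(x')\|\le C\min\{L^{-1},|x-x'|^\tau\}\le CL^{\sigma/\tau-1}|x-x'|^\sigma.
$$
This proves (1) for large $L$.

\textit{Step 3.} Let $G:\ell_\infty^K\to\R$ be $W$-Lipschitz and $\mathbb Z^K$-periodic. We claim that
\begin{equation}\label{eq.periodic}
\frac1L|D(G\circ a)|(Q)\le W+KW\eta+\frac CL,
\end{equation}
with $C$ independent of $G$. By mollification and lower semicontinuity we may assume that $G$ is smooth. Then $\sum_k|\partial_kG|\le W$ everywhere. The map $a$ is continuous and of bounded variation, so $D(G\circ a)=\nabla G(a)Da$ by Vol'pert's chain rule \cite[Theorem 3.96]{AFP}. Therefore,
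$$
\frac1L|D(G\circ a)|(Q)\le\sum_{k=1}^K\int_{Q'}\int_{Z_k}|\partial_kG(a(t,z))|\,d\nu_k(t)\,dz+\frac CL\int_Q|\nabla\theta|\,dx.
$$
For $t\in Z_k$ and $l\ne k$ we have $c_l(t)\in\{0,1\}$. Thus, by \eqref{eq.phase},
$$
a(t,z)\equiv Lc_k(t)e_k+\iota_kP(z)\pmod{\mathbb Z^K}.
$$
With respect to $\nu_k$, the number $Lc_k(t)$ is uniformly distributed modulo $1$. Hence, by Lemma \ref{Lm.phase}, the part of the $k$th integral over $z\in F$ is at most $\int_{[0,1]^K}|\partial_kG|\,dy$. The part over $z\notin F$ is at most $W\eta$. Summing over $k$, we get \eqref{eq.periodic}.

Given $h\in\LIP_1(\E)$, we apply \eqref{eq.periodic} to $G(y):=Lh(\Phi(y)/L)$. Since $h\circ u=L^{-1}G\circ a$, the map $u$ is weakly BV, and (2) holds for large $L$.

\textit{Step 4.} On $I_k\times Q'$ we have
$$
u(t,z)=\frac1L\phi(Lc_k(t))v_k+\frac1L\Phi(\theta_k(t,z)).
$$
The variation of $L^{-1}\phi(Lc_k)$ on $I_k$ equals $1$. Let $h_k$ be a linear functional of norm at most one with $h_k(v_k)=\|v_k\|$. Since $\theta_k\in W_1^1(Q,\R^K)$, we get $|D(h_k\circ u)|(I_k\times Q')\ge\|v_k\|-C/L$. By \eqref{eq.total}, this proves (3) for large $L$.
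\end{proof}

\section{Tracking BV-regularity of continuous maps via Lipschitz post-compositions}

We now combine the two preceding sections. The modulus of continuity is used only to verify \eqref{eq.density}.

\begin{Lm}\label{Lm.Holder}
Let $n\ge2$, $\alpha=\alpha(\omega)>0$, and let $f\in BV(Q)^m\cap C^\omega(Q,\ell_\infty^m)$. Let $\mu$ be given by \eqref{eq.mu} with $A=Q$. Then \eqref{eq.density} holds for every $s>1+(n-1)/\alpha$.
\end{Lm}

\begin{proof}
If $f$ is constant, then $\mu=0$. Otherwise, fix $x\in Q$ and put $y:=f(x)$. There is a ball $B\subset Q$ on which $\|f-y\|_\infty$ is bounded away from zero. By the Sobolev--Poincar\'e inequality, there is $C$ such that
$$
\|w\|_{L_{n/(n-1)}(Q)}\le C|Dw|(Q)\quad\hbox{for every $w\in BV(Q)$ vanishing on $B$}.
$$
Choose $\beta\in(0,\alpha)$ with $s>1+(n-1)/\beta$. By the definition of $\alpha$, there are $t_k\downarrow0$ such that $\|f-y\|_\infty\le r_k:=t_k^\beta$ on $B_{t_k}(x)\subset Q$. The function $w_k:=g_{y,2r_k}\circ f$ is at least $r_k$ on $B_{t_k}(x)$, and it vanishes on $B$ if $k$ is large. Using Lemmas \ref{Lm.locality} and \ref{Lm.chain}, we obtain
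$$
c\,r_k^{1+(n-1)/\beta}=c\,r_kt_k^{n-1}\le|Dw_k|(Q)\le\sum_{i=1}^m|Df_i|(f^{-1}(\overline B_{2r_k}(y)))\le m\,\mu(\overline B_{2r_k}(y)).
$$
Hence the upper limit in \eqref{eq.density} is infinite at every point of $f(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.main_1}]
\textit{Step 1.} Let $\alpha>0$. Every projection $f$ of $u$ belongs to $C^\omega(Q,\ell_\infty^m)$. By Lemma \ref{Lm.Holder} and Theorem \ref{Th.key}, we have $\lambda_f(Q)\le s\LV(f)$ for all $s>1+(n-1)/\alpha$. Now \eqref{eq.main_1} follows from \eqref{eq.reduction}, and its right-hand side is finite by Lemma \ref{Lm.Baire}.

\textit{Step 2.} By the definition of the exponent, for each $\sigma>\alpha(\omega)$ there is $C_\sigma\ge1$ such that
\begin{equation}\label{eq.moduli}
r^\sigma\le C_\sigma\omega(r)\quad\hbox{for all}\quad r\in(0,\sqrt n].
\end{equation}
Let $0<\alpha<1$ and $K:=\lceil(n-1)/\alpha\rceil$. Then $K\ge2$, and we can choose $\sigma$ with $\alpha<\sigma<\min\{1,\frac{n-1}{K-1}\}$. We apply Theorem \ref{Th.block} to the standard basis of $\ell_\infty^K$, for which $W=1$. In view of \eqref{eq.moduli}, for every $\epsilon>0$ we get a map $u\in C^\omega(Q,\ell_\infty^K)$ with $\LV(u)\le1+\epsilon$ and $|Du|(Q)\ge K-\epsilon$. This finishes the proof of (1).

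\textit{Step 3.} Let $\alpha=0$ and $\dim\E=\infty$. By the Dvoretzky--Rogers theorem \cite{DR}, some series in $\E$ converges unconditionally but not absolutely. Taking long blocks of its remote terms, we find, for each $j\in\mathbb N$, a finite family of vectors with $W\le2^{-j}$ and $\sum_k\|v_k\|\ge2$. Let $\sigma_j>0$ be an exponent allowed for this family in Theorem \ref{Th.block}. We apply that theorem with $I=I^j:=(2^{-j},2^{1-j})$ and $\epsilon=2^{-j}/C_{\sigma_j}$, and denote the resulting map by $u_j$.

The series $u:=\sum_ju_j$ converges uniformly, and $\|u(x)-u(x')\|\le\omega(|x-x'|)$ by \eqref{eq.moduli}. At each point at most one term is nonzero. Hence, for $h\in\LIP_1(\E)$,
$$
h\circ u-h(0)=\sum_j(h\circ u_j-h(0)).
$$
By lower semicontinuity, $|D(h\circ u)|(Q)\le\sum_j\LV(u_j)\le2$, so $u$ is weakly BV. On the other hand, $u=u_j$ on the open set $I^j\times Q'$. Therefore $|Du|(I^j\times Q')\ge1$ for every $j$, and $|Du|(Q)=+\infty$.
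\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.main_2}]
Let $s>\dimH u(A)$ and let $f$ be a projection of $u$. All points of $A$ are regular for $f$, and $\Hau^s(f(A))=0$. Let $\mu$ be given by \eqref{eq.mu}. For $k\in\mathbb N$, consider the closed set
$$
Y_k:=\{y\in\ell_\infty^m:\mu(B_r(y))\le kr^s\hbox{ for all }r\in(0,1/k)\}.
$$
The set $f(A)\cap Y_k$ can be covered by countably many balls centered in $Y_k$, with radii $r_j<1/k$ and with $\sum_jr_j^s$ arbitrarily small. Since $\mu(Y_k)\le k\sum_jr_j^s$ for each such covering, we have $\mu(Y_k)=0$. This proves \eqref{eq.density}, and \eqref{eq.main_2} follows from Theorem \ref{Th.key} and \eqref{eq.reduction}.

Finally, we apply Theorem \ref{Th.block} with $n=2$ to the standard basis of $\ell_\infty^K$. The ratio of the two variations of the resulting map is at least $(K-\epsilon)/(1+\epsilon)$, and it is at most $K$ by \eqref{eq.main_2}.
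\end{proof}

\begin{Remark}
The absolutely continuous parts of the derivatives never cause a failure. Indeed, let $\Omega\subset\R^n$ and let $f$ be a projection of a weakly BV map $u$. Since $f$ is approximately differentiable almost everywhere, there is a Borel set $A$ of full measure that consists of regular points and is a countable union of sets on which $f$ is Lipschitz \cite[3.1.8]{Fed}. Thus $\dimH f(A)\le n$, and Theorem \ref{Th.main_2} applied to $f$ gives
$$
\int_\Omega\max_i|\nabla f_i|\,dx\le\lambda_f(A)\le n\LV(u).
$$
Hence the approximate gradients $\nabla(h\circ u)$, $h\in\LIP_1(\X)$, have a common integrable majorant, whatever the target.
\end{Remark}

\section{Tracking jumps via Lipschitz post-compositions}

In this section $\Omega\subset\R^n$ is a bounded open set, $\X$ is complete, and $u:\Omega\to\X$ is weakly BV. Passing to the closure of $u(\Omega)$, we assume that $\X$ has a dense sequence $\{y_i\}$. We put $S_k:=\{y_1,\dots,y_k\}$.

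A point $y$ is the \textit{approximate limit} of $u$ at $x$ along a set $U$ if $U\cap\{\dd(u,y)>\epsilon\}$ has density zero at $x$ for every $\epsilon>0$. The usual approximate limit corresponds to $U=\R^n$. Given a unit vector $\nu$, the \textit{one-sided} limits correspond to the half-spaces $U=\{x':\pm\langle x'-x,\nu\rangle>0\}$. We use the Federer--Vol'pert theorem in the following form (see Lemma 3.76 and Theorems 3.77, 3.78 in \cite{AFP}).

\begin{Prop}\label{Prop.FV}
Let $w\in BV(\Omega)$. Then $|Dw|$ vanishes on $\Hau^{n-1}$-null sets, and there is a countably $\Hau^{n-1}$-rectifiable Borel set $J_w$ such that $w$ has a finite approximate limit at $\Hau^{n-1}$-a.e.\ point of $\Omega\setminus J_w$. If $J\subset\Omega$ is any countably $\Hau^{n-1}$-rectifiable Borel set oriented by a Borel unit normal field, then $w$ has finite one-sided approximate limits $w^\pm$ at $\Hau^{n-1}$-a.e.\ point of $J$, and $|Dw|=|w^+-w^-|\Hau^{n-1}$ on $J$.
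\end{Prop}

In the absence of a common majorant, the values of $u$ near a point might leave every compact subset of $\X$. The next lemma will rule this out.

\begin{Lm}\label{Lm.tight}
Let $\epsilon>0$ and $h_k:=\min\{\epsilon,(\dist(\cdot,S_k)-\epsilon)_+\}$. Then $h_k\circ u\to0$ in the norm of $BV(\Omega)$.
\end{Lm}

\begin{proof}
Convergence in $L_1(\Omega)$ follows by dominated convergence. Suppose that $|D(h_k\circ u)|(\Omega)>\eta>0$ for infinitely many $k$. For fixed $k$, the functions
$$
\psi_{k,l}:=\min\{h_k,(\epsilon-\dist(\cdot,S_l))_+\}
$$
converge boundedly to $h_k$ as $l\to\infty$. By lower semicontinuity, we can choose $k_1<l_1<k_2<l_2<\cdots$ such that $\psi_j:=\psi_{k_j,l_j}$ satisfies $|D(\psi_j\circ u)|(\Omega)>\eta$ for all $j$.

Where $\psi_j>0$ we have $\dist(\cdot,S_{l_j})<\epsilon<\dist(\cdot,S_{k_j})$, so the sets $\{\psi_j>0\}$ are disjoint. Every sum $\sum_{j=1}^N\pm\psi_j$ is therefore a difference of two maxima of $1$-Lipschitz functions, and hence it is $2$-Lipschitz. We write $D(\psi_j\circ u)=\xi_j\lambda$, $j\le N$, with a common finite measure $\lambda$. Averaging over the signs and using the Khintchine and Cauchy--Schwarz inequalities, we get
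$$
2\LV(u)\ge c\int_\Omega\Bigl(\sum_{j=1}^N|\xi_j|^2\Bigr)^{1/2}d\lambda\ge\frac{c}{\sqrt N}\sum_{j=1}^N\int_\Omega|\xi_j|\,d\lambda\ge c\,\eta\sqrt N.
$$
For large $N$ this contradicts Lemma \ref{Lm.Baire}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.jumps}]
Let $w_i:=\dd(y_i,u)$ and $J:=\bigcup_iJ_{w_i}$, and orient $J$ by a Borel unit normal field. Outside an $\Hau^{n-1}$-null set, all $w_i$ have one-sided approximate limits $w_i^\pm$ on $J$ and approximate limits $w_i^+=w_i^-$ on $\Omega\setminus J$.

\textit{Step 1.} We claim that
\begin{equation}\label{eq.tight}
\inf_iw_i^+(x)=\inf_iw_i^-(x)=0\quad\hbox{for $\Hau^{n-1}$-a.e.\ $x\in\Omega$}.
\end{equation}
Fix $\epsilon>0$. By Lemma \ref{Lm.tight}, there is a subsequence for which $q:=\sum_jh_{k_j}\circ u$ belongs to $BV(\Omega)$. Suppose that one of the infima in \eqref{eq.tight} exceeds $2\epsilon$ at $x$. Then, along some half-space, every $h_k\circ u$ has approximate limit $\epsilon$ at $x$. Hence $\{q>t\}$ has lower density at least $1/2$ at $x$ for every $t$. By Proposition \ref{Prop.FV} applied to $q$, such points form an $\Hau^{n-1}$-null set. Letting $\epsilon\to0$ along a sequence proves the claim.

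\textit{Step 2.} Let $N$ be a Borel $\Hau^{n-1}$-null set outside which \eqref{eq.tight} holds, and let $x\notin N$. Since $\dd(y_i,y_j)\le w_i^+(x)+w_j^+(x)$, any sequence of points $y_i$ along which $w_i^+(x)\to0$ is Cauchy. Let $u^+(x)$ be its limit. The inequality $\dd(u,u^+(x))\le w_i+\dd(y_i,u^+(x))$ shows that $u^+(x)$ is the corresponding approximate limit of $u$. We define $u^-(x)$ in the same way. The maps $u^\pm$ are Borel, because $\dd(y_i,u^\pm)=w_i^\pm$. This proves the first assertion.

\textit{Step 3.} For $h\in\LIP_1(\X)$, Proposition \ref{Prop.FV} gives $|D(h\circ u)|=|h(u^+)-h(u^-)|\Hau^{n-1}$ on $J$. These densities do not exceed $\dd(u^+,u^-)=\sup_i|w_i^+-w_i^-|$. Consequently,
$$
|Du|(J)=\int_J\dd(u^+,u^-)\,d\Hau^{n-1}.
$$
Let $A:=\Omega\setminus(J\cup N)$. We have $w_i^+=w_i$ for all $i$, and hence $u^+=u$, at $\Leb^n$-a.e.\ point of $A$. After we replace $u$ by $u^+$ on $A$, all points of $A$ become regular. Theorem \ref{Th.main_2} gives $|Du|(A)\le\dimH\X\cdot\LV(u)$. Since $|Du|(N)=0$, the theorem follows.
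\end{proof}

\section{Tracking fractional regularity via Lipschitz post-compositions}

In this section $u$, $p$, $s$ and $M$ are as in Theorem \ref{Th.log}, and all constants depend only on $n$ and $s$. For real $N\ge1$, we put
$$
\mathcal E(N):=\inf\{\|\dist(u,S)\|_{L_p(Q)}:S\subset\X,\ 1\le\#S\le N\}.
$$
Since $u(Q)$ is separable, $\mathcal E(N)\to0$ as $N\to\infty$ by dominated convergence. We first show that the scalar hypotheses determine the rate of this convergence with no logarithmic loss.

\begin{Lm}\label{Lm.quantization}
We have $\mathcal E(N)\le CMN^{-s/n}$ for all $N\ge3$.
\end{Lm}

\begin{proof}
Let $\mathcal D_j$ be the family of the $2^{jn}$ dyadic subcubes of $Q$ of side $2^{-j}$.

\textit{Step 1.} Let $S\subset\X$ be finite and nonempty, and let $j\ge0$. Take a Borel partition $\{V_y\}_{y\in S}$ of $Q$ such that $\dist(u,S)=\dd(u,y)$ on $V_y$. Consider the polytope
$$
\Bigl\{b\in[0,1]^S:\sum_{y\in S}b_y\Leb^n(V_y\cap R)=\frac12\Leb^n(R)\hbox{ for all }R\in\mathcal D_j\Bigr\}.
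$$
It contains the point $(1/2,\dots,1/2)$, so it has a vertex $b$ with $\sum_yb_y\le\#S/2$. There are $2^{jn}$ equations, and hence at most $2^{jn}$ coordinates of a vertex lie in $(0,1)$. Therefore the nonempty set $S':=\{y\in S:b_y>0\}$ satisfies
\begin{equation}\label{eq.halving}
\#S'\le\frac12\#S+2^{jn}.
\end{equation}
Moreover, the sets $V_y$, $y\in S'$, cover at least half of each $R\in\mathcal D_j$.

\textit{Step 2.} The function $w:=\dist(u,S')-\dist(u,S)$ vanishes on $V_y$ for every $y\in S'$. Thus
$$
\|w\|_{L_p(Q)}^p\le2\cdot2^{jn}\sum_{R\in\mathcal D_j}\int_R\int_R|w(x)-w(x')|^p\,dx\,dx'\le2^{n+1}\Delta_p(w,\sqrt n\,2^{-j})^p.
$$
Since $w$ is a post-composition of $u$ with a $2$-Lipschitz function, we obtain
\begin{equation}\label{eq.cost}
\|\dist(u,S')\|_{L_p(Q)}\le\|\dist(u,S)\|_{L_p(Q)}+CM2^{-js}.
\end{equation}

\textit{Step 3.} Given $N\ge3$, take the largest $j\ge0$ with $2^{jn}\le N/3$. If $\#S\le4N/3$, then $\#S'\le N$ by \eqref{eq.halving}. Hence \eqref{eq.cost} gives
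$$
\mathcal E(N)\le\mathcal E(4N/3)+CMN^{-s/n}.
$$
We iterate this inequality, sum the geometric series, and use the fact that $\mathcal E$ tends to zero.
\end{proof}

We need Bourgain's embedding theorem in the form given by its standard proof (see \cite{Bou,LLR} or Chapter 15 in \cite{Mat}).

\begin{Prop}\label{Prop.Bourgain}
There is an absolute constant $C$ with the following property. Every nonempty metric space $S$ with at most $N$ points, $N\ge2$, has a random nonempty subset $T$ such that
$$
\dd(y,y')\le C\log N\cdot\mathbb E\,|\dist(y,T)-\dist(y',T)|\quad\hbox{for all}\quad y,y'\in S.
$$
\end{Prop}

\begin{proof}[Proof of Theorem \ref{Th.log}]
\textit{Step 1.} Let $t\in(0,1]$ and $N:=3t^{-n}$. By Lemma \ref{Lm.quantization}, there is a set $S$ with $\#S\le N$ and $\|\dist(u,S)\|_{L_p(Q)}\le CMt^s$. Let $T$ be given by Proposition \ref{Prop.Bourgain}, and put $h_T:=\dist(\cdot,T)\in\LIP_1(\X)$. Comparing arbitrary $y,y'\in\X$ with their nearest points in $S$, we get
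$$
\dd(y,y')\le C\log N\,\bigl(\mathbb E\,|h_T(y)-h_T(y')|+\dist(y,S)+\dist(y',S)\bigr).
$$
We substitute $y=u(x+z)$ and $y'=u(x)$ with $|z|\le t$, and take $L_p$-norms in $x$. Minkowski's inequality gives \eqref{eq.log}.

Since $Q$ is convex, $\Delta_1(w,t)\le t|Dw|(Q)$ for every $w\in BV(Q)$. Hence a weakly BV map satisfies the hypotheses with $p=s=1$ and any $M>\LV(u)$.

\textit{Step 2.} To prove optimality, fix $t\in(0,1/4]$ and an even integer $N\in[1/t,1/t+2]$. There is a $3$-regular graph on $N$ vertices in which every set of $k\le N/2$ vertices is joined to its complement by at least $ck$ edges, where $c>0$ is absolute \cite{Bol}. Let $\X$ be its vertex set with the path metric. If $h\in\LIP_1(\X)$ has median $m_h$, then applying the expansion property to the level sets of $h$ gives
$$
\sum_{y\in\X}|h(y)-m_h|\le C\sum_{\{y,y'\}\text{ is an edge}}|h(y)-h(y')|\le CN.
$$
A ball of radius $r$ contains at most $3^{r+1}$ vertices, so the mean distance between distinct vertices is at least $c\log N$. Averaging over all enumerations of $\X$, we find one, say $y_1,\dots,y_N$, with $\sum_{i<N}\dd(y_i,y_{i+1})\ge cN\log N$.

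Put $u(x):=y_i$ for $(i-1)/N\le x_1<i/N$. Then $0<\LV(u)\le CN$. On the other hand, translation by $1/N\le t$ along the first axis shows that
$$
\Delta_1(u,t)\ge\frac1N\sum_{i<N}\dd(y_i,y_{i+1})\ge c\log N\ge c\LV(u)\,t\log\frac et.
$$
This establishes the optimality.
\end{proof}

\end{document}
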